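\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{intthm}{Theorem}
\newtheorem{intcor}[intthm]{Corollary}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Counting opers with prescribed $p$-curvature]{Counting opers with prescribed $p$-curvature\\ ---Joshi's formula for every similarity type---}
\author{Claude}
\date{Autonomous unpublished manuscript}

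\begin{abstract}
Let $X$ be a smooth projective curve of genus $g>1$ in characteristic $p>0$. The similarity type of the $p$-curvature divides the rank $n$ opers on $X$ into strata, indexed by the partitions of $n$ with parts at most $p$. We give a closed formula for the degree of every stratum over its space of spectral data, with no restriction on $p$, $n$, or $X$. The smallest stratum yields Joshi's formula for dormant opers, and the largest yields the degree of the Hitchin--Mochizuki morphism. We also prove that every stratum is of pure dimension, so that every oper is counted with positive multiplicity. The proof uses Quot-schemes on reducible spectral curves and an estimate for Wronskians.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\begin{flushright}
{\it Cependant tout le palais s'\'etait r\'eveill\'e avec la princesse.}\\
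--- Charles Perrault, {\it La Belle au bois dormant}.
\end{flushright}

\medskip
Joshi's formula counts the opers whose $p$-curvature vanishes. In this paper the $p$-curvature may have any similarity type, and our aim is the following formula.

\medskip
\noindent{\bf The degree formula}
\begin{equation}\label{main}
\deg(\Op_\mu/B_\mu)=N_\mu:=\sum_{(I_1,\dots,I_\ell)}\ \prod_{i,j=1}^{\ell}\langle I_i,I_j\rangle^{g-1}.
\end{equation}

Here $\mu=(\mu_1\ge\dots\ge\mu_\ell)$ is a partition of $n$. The left-hand side counts, with multiplicity, the rank $n$ opers on a curve of genus $g$ in characteristic $p$ whose $p$-curvature is generically semisimple, with prescribed general eigenvalues of multiplicities $\mu_1,\dots,\mu_\ell$. To read the right-hand side, put
\[
\Lambda_r:=\{\zeta\in\mathbb C\mid \zeta^p=(-1)^{r-1}\}.
\]
An {\bf $r$-set} is a subset $I\subseteq\Lambda_r$ with $r$ elements, and $I^c:=\Lambda_r\setminus I$. In \eqref{main}, $I_i$ runs over the $\mu_i$-sets, and
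\[
\langle I,J\rangle=\langle J,I\rangle:=\prod_{a\in I}\prod_{b\in J^c}|a-b|\qquad(|I|\le|J|).
\]
For $|I|=|J|$ this vanishes unless $I=J$, so the definition is unambiguous.

\subsection{Review of opers and their $p$-curvature}
Let $k$ be an algebraically closed field of characteristic $p>0$, and $X$ a connected smooth projective curve of genus $g>1$ over $k$. Fix $n\ge1$ and a line bundle $L$ on $X$ of degree $(n-1)(g-1)$. Write $\cD$ for the sheaf of crystalline differential operators on $X$. An {\bf oper} is a quotient $\cD\otimes L\twoheadrightarrow\cE$ of left $\cD$-modules which restricts to an isomorphism $\cD^{<n}\otimes L\cong\cE$. Locally it is a monic differential operator of order $n$. Opers correspond to splittings of the symbol map on $\cD^{\le n}\otimes L$, so they are classified by an affine $k$-scheme $\Op_n$ (cf.~\cite[Chap.~4]{Wak2}).

Let $F:X\to X'$ be the relative Frobenius morphism and $\Omega'$ the canonical bundle of $X'$. Write $\cA_m$ for the affine space of polynomials
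\[
y^m+a_1y^{m-1}+\dots+a_m,\qquad a_j\in H^0(X',\Omega'^{\otimes j}).
\]
An oper has a $p$-curvature $\psi:\cE\to\cE\otimes F^*\Omega'$. The similarity class of $\psi$ at the generic point is given by its invariant factors $f_1,f_2,\dots$, where $f_{j+1}\mid f_j$. Put $P_j:=f_j/f_{j+1}$ and $m_j:=\deg P_j$; then $P_j\in\cA_{m_j}$ (cf.~Lemma~\ref{inv}). The {\bf type} of the oper is the partition $\mu$ of $n$ with $m_j$ parts equal to $j$. Its {\bf spectral datum} is the point
\[
(P_j)_j\in B_\mu:=\prod_{j:\,m_j>0}\cA_{m_j}.
\]
Let $\Op_\mu\subseteq\Op_n\times B_\mu$ be the closed subscheme defined by
\[
\prod_jP_j(\psi)=0,\qquad \det(y-\psi)=\prod_jP_j^{\,j}.
\]
If $\prod_jP_j$ is squarefree over $k(X')$, as it is for general $b=(P_j)_j$, then the fibre $\Op_{\mu,b}$ consists exactly of the opers with spectral datum $b$. The left-hand side of \eqref{main} is the length of the generic fibre.

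\subsection{The counting problem}
Two cases of \eqref{main} have been studied. For $\mu=(1,\dots,1)$, the projection $\Op_\mu\to B_\mu$ is the Hitchin--Mochizuki morphism $\Op_n\to\cA_n$. It was studied by Mochizuki \cite{Moc1} in rank two and by Joshi and Pauly \cite{JP} in higher rank. It is finite and flat of degree $p^{n^2(g-1)+1}$ (cf.~the appendix to \cite{BT} by Bezrukavnikov, Chen, and Zhu, and \cite[Theorem~B]{Wak2}).

For $\mu=(n)$, the fibre over $P_n=y$ is the scheme of {\bf dormant} opers, defined by $\psi=0$. Joshi \cite{Jos} conjectured that the scheme of dormant $\mathfrak{sl}_n$-opers has length
\begin{equation}\label{joshi}
\frac{p^{(n-1)(g-1)-1}}{n!}\sum_{\substack{\zeta_1^p=\dots=\zeta_n^p=1\\ \zeta_i\neq\zeta_j\ (i\ne j)}}
\frac{(\prod_i\zeta_i)^{(n-1)(g-1)}}{\prod_{i\ne j}(\zeta_i-\zeta_j)^{g-1}}.
\end{equation}
For $n=g=2$ this goes back to Mochizuki \cite{Moc2}. Wakabayashi obtained it for general $X$, first in rank two \cite{Wak1} and then for $p>n\cdot\max\{g-1,2\}$ \cite[Theorem~H]{Wak2}. His later work treats marked points, higher level, and other classical types \cite{Wak3,Wak4,Wak5}, always for dormant opers. We know of no earlier formula for the partitions between these two extremes.

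\subsection{Comparison with earlier arguments}
The passage from dormant opers to a Quot-scheme on $X'$ is due to Joshi and Pauly \cite{JP}. Joshi \cite{Jos} proposed using the Vafa--Intriligator formula, and Wakabayashi \cite{Wak1,Wak2} lifted the Quot-scheme to characteristic zero. We follow this outline, with $X'$ replaced by a spectral curve through the Azumaya property of $\cD$ (cf.~\cite{BMR,BB,Gro}). We lift by a complete intersection argument, so generic \'etaleness is not used.

The main new difficulty is that the spectral curve is reducible and the sheaves on it have different ranks on different components. (For Quot-schemes of constant rank on nodal curves, see \cite{Gol}.) The moduli of such sheaves are not Cohen--Macaulay: the simplest local model is a union of two planes meeting at a point. The length of $\Op_{\mu,b}$ might therefore exceed the intersection number that one can compute. We show that, for general $b$, no oper lies at a singular point of these moduli. The proof combines a degeneration $\hbar\to0$, as in \cite{Wak2,BT}, with a count of zeros of Wronskians in the spirit of Eisenbud and Harris \cite{EH}.

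\subsection{Structure and main theorems}
\subsubsection*{Sections 1--3: The degree formula}
Section~1 identifies the fibres of $\Op_\mu\to B_\mu$ with Quot-schemes, and Section~2 studies their points at the nodes of the spectral curve. Section~3 computes their length and proves the main theorem.

\begin{intthm}[Degree formula]\label{A}
For all $p$, $X$, $n$ as above and every partition $\mu$ of $n$, the projection $\Op_\mu\to B_\mu$ is finite of generic degree $N_\mu$. If all parts of $\mu$ are equal, then the fibre has length $N_\mu$ over every polynomial whose spectral curve is smooth and generically \'etale over $X'$.
\end{intthm}

\subsubsection*{Section 4: Arbitrary spectral data}
Let $z\in\Op_\mu(k)$ lie over $b\in B_\mu(k)$. The {\bf multiplicity} of $z$ is the generic rank of $\widehat\cO_{\Op_\mu,z}$ as a module over $\widehat\cO_{B_\mu,b}$. By Theorem~\ref{A}, the multiplicities in each fibre add up to $N_\mu$. The next theorem shows that this count misses no oper, even when its $p$-curvature is not semisimple.

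\begin{intthm}[Every oper is counted]\label{B}
An oper of type $\mu$, paired with its spectral datum, is a point of $\Op_\mu$ of positive multiplicity. Moreover:
\begin{itemize}
\item[(i)] For every $b=(P_j)_j\in B_\mu(k)$, there are at most $N_\mu$ opers with spectral datum $b$. If $\prod_jP_j$ is squarefree over $k(X')$, their multiplicities add up to $N_\mu$.
\item[(ii)] Opers of type $\mu$ exist if and only if $\mu_1\le p$. In that case their closure in $\Op_n$ has pure dimension $\sum_{j:\,m_j>0}(m_j^2(g-1)+1)$.
\end{itemize}
\end{intthm}

\subsubsection*{Section 5: Fixed determinant}
Suppose that $p\nmid n$, and choose $L$ so that $\det(\cD^{<n}\otimes L)\cong\cO_X$. Let $\Op^0_\mu\subseteq\Op_\mu$ be the locus where the determinant connection is trivial. It lies over the hyperplane $B^0_\mu\subseteq B_\mu$ on which $\prod_jP_j^{\,j}$ has no term in $y^{n-1}$.

\begin{intcor}\label{C}
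The generic degree of $\Op^0_\mu\to B^0_\mu$ is $p^{-g}N_\mu$. For $\mu=(n)$ this gives \eqref{joshi} for every $X$ and every $p>n$.
\end{intcor}

All our counts are with multiplicity, and we make no claim that the fibres are reduced. We do not treat marked points or groups outside type $A$.

\subsection{Notation and Conventions}
For $P\in\cA_m$, the {\bf spectral curve} $S_P$ is the zero scheme of $P$ in $T^*X'$. It is connected and of degree $m$ over $X'$. Its arithmetic genus and $\dim\cA_m$ both equal $m^2(g-1)+1$. Spectral curves of degrees $m$ and $m'$ have intersection number $2mm'(g-1)$. We write $\Wr(h_1,\dots,h_r):=\det(\partial^{j-1}h_l)_{j,l}$, where $\partial=d/dx$.

\section{Opers and Quot-schemes on spectral curves}

In this section we prove finiteness and describe the fibres as Quot-schemes. For later use we allow several spectral curves to carry the same multiplicity. A {\bf shape} is a list $\tau=((m_1,n_1),\dots,(m_s,n_s))$ of pairs of positive integers with $\sum_im_in_i=n$. Put $B_\tau:=\prod_i\cA_{m_i}$, and define $\Op_\tau\subseteq\Op_n\times B_\tau$ by
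\begin{equation}\label{eqs}
\prod_iP_i(\psi)=0,\qquad\det(y-\psi)=\prod_iP_i^{\,n_i}.
\end{equation}
Let $\mu(\tau)$ be the partition obtained by repeating each $n_i$ exactly $m_i$ times. If the $n_i$ are distinct, then $\Op_\tau=\Op_{\mu(\tau)}$.

\subsection{Finiteness}

\begin{lemma}\label{inv}
The invariant factors of the $p$-curvature of a vector bundle with connection on $X$, and their monic factors over $k(X')$, lie in the spaces $\cA_m$.
\end{lemma}
\begin{proof}
Write the connection locally as $\partial+M$. It commutes with $\psi$, so the derivative of the matrix $y-\psi$ is $[y-\psi,M]$. Hence the ideals of minors of $y-\psi$ in $k(X)[y]$ are stable under $\partial$. Their monic generators therefore have coefficients in $k(X')$, and so do the invariant factors. Monic factors of $\det(y-\psi)$ have regular coefficients by Gauss's lemma.
\end{proof}

\begin{lemma}\label{min}
Let $\cE$ be a $\cD$-module quotient of $\cD\otimes L$ which is $\cO_X$-coherent of rank $n$. Then $\deg\cE\ge0$, with equality if and only if $\cE$ is an oper. A flat family of such quotients of degree $0$ is a family of opers.
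\end{lemma}
\begin{proof}
At the generic point, the images of $\cD^{<j}\otimes L$ increase strictly with $j$ until they fill $\cE$. So $\cD^{<n}\otimes L\to\cE$ is injective with cokernel of finite length. This length is $\deg\cE$, because
\[
\deg(\cD^{<n}\otimes L)=n\deg L-\tbinom n2(2g-2)=0.
\]
Finally, a map between flat families which is bijective on fibres is bijective.
\end{proof}

\begin{prop}\label{fin}
The projection $\Op_\tau\to B_\tau$ is finite.
\end{prop}
\begin{proof}
It is affine, so it suffices to check the valuative criterion of properness (cf.~\cite{JP}). Let $R$ be a discrete valuation ring with fraction field $K$, let $(P_i)\in B_\tau(R)$, and let $\cE_K$ be an oper satisfying \eqref{eqs}. Let $\cE_R$ be the image in $\cE_K$ of the sheaf $\cD\otimes L$ on $X_R$. It is $R$-flat. It is coherent, since it is killed by the monic central operator $\prod_iP_i(\psi)$. By Lemma~\ref{min} it is a family of opers, and \eqref{eqs} holds by flatness.
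\end{proof}

\subsection{The Quot-scheme}\label{morita}
The $p$-curvature makes $\cD$ an Azumaya algebra of rank $p^2$ on $T^*X'$ (cf.~\cite[Theorem~2.2.3]{BMR}). The Brauer group of a curve over an algebraically closed field vanishes. So on a reduced spectral curve $S=S_P$ we may write $\cD|_S=\mathcal End(\cH)$, with $\cH$ a vector bundle of rank $p$. Then $V\mapsto\cH\otimes V$ is an equivalence between coherent sheaves on $S$ and coherent $\cD$-modules killed by $P(\psi)$. It is compatible with base change and preserves flatness and torsion-freeness. The module $(\cD\otimes L)|_S$ corresponds to a vector bundle $W$ of rank $p$.

Call $b=(P_i)\in B_\tau(k)$ {\bf admissible} if each $S_i:=S_{P_i}$ is smooth and generically \'etale over $X'$, and $S:=S_{P_1\cdots P_s}$ is a nodal curve. For such $b$ put $W_i:=W|_{S_i}$ and $w_i:=\deg W_i$. The genus $g_i$ of $S_i$ and the number $\delta_{ij}$ of points of $S_i\cap S_j$ satisfy
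\begin{equation}\label{num}
g_i-1=m_i^2(g-1),\qquad\delta_{ij}=2m_im_j(g-1).
\end{equation}

\begin{prop}\label{quot}
Let $b$ be admissible. We may choose $\cH$ so that $w_i=nm_i(g-1)$ for all $i$. Then every quotient $V$ of $W$ having rank $n_i$ on each $S_i$ satisfies $\chi(V)\ge0$, and $\Op_{\tau,b}$ is isomorphic to the Quot-scheme of such quotients with $\chi(V)=0$. In particular, $\Op_{\tau,b}$ is empty if some $n_i$ exceeds $p$.
\end{prop}
\begin{proof}
Let $V$ be a coherent sheaf of rank $r_i$ on $S_i$. Then $\cE=\cH\otimes V$ has rank $\sum_im_ir_i$ on $X$. Since $W^\vee\otimes V=\mathcal Hom_{\cD}(\cD\otimes L,\cE)=L^{-1}\otimes\cE$ as sheaves on $X'$, the Riemann--Roch theorem gives
\[
p\,\chi(V)-\sum_ir_iw_i=\deg\cE-n(g-1)\sum_im_ir_i.
\]
Take $V=\cO_{S_i}$. A vector bundle with a connection has degree divisible by $p$, so $w_i\equiv nm_i(g-1)\pmod p$. Twisting $\cH$ by a line bundle turns these congruences into equalities. Then $\deg\cE=p\,\chi(V)$ for all $V$.

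By Lemma~\ref{min}, it remains to compare the second equation in \eqref{eqs} with the condition $r_i=n_i$. Consider a family of opers killed by $\prod_iP_i(\psi)$. Over the open subset of $X'$ where $S$ is \'etale, it splits \'etale locally into eigenbundles of $\psi$, one of rank $r_i$ for each sheet of $S_i$. Thus $\det(y-\psi)=\prod_iP_i^{\,r_i}$ on a schematically dense open subset, and hence everywhere.
\end{proof}

\begin{lemma}\label{gen}
The admissible points form an open subset of $B_\tau$. There is an admissible point such that, whenever $x'\in X'$ lies under a node of $S$, all the $S_i$ are \'etale over $x'$.
\end{lemma}
\begin{proof}
Openness follows from the properness of spectral curves. The canonical map of $X'$ is an embedding or a separable double cover of its image. So for $m\ge1$ the sections of $\Omega'^{\otimes m}$ have no base point, and they separate tangent vectors outside a finite set.

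The curve $S_P$ is smooth if $m=1$. Let $m\ge2$, and vary the coefficients $a_{m-1}$ and $a_m$ of $P$. Being singular at a given point of $T^*X'$ imposes at least two conditions on $P$, and three if the point lies outside finitely many fibres. So a general $S_P$ is smooth. It is generically \'etale because $a_{m-1}\ne0$.

Now fix $S_i$ and vary the constant term of $P_j$. Passing through a given point of $S_i$ imposes one condition on $S_j$. Being tangent there imposes two, except at finitely many points. So a general $S_j$ meets $S_i$ transversally and avoids any given finite set. Hence admissible points exist.

Finally, translate each $S_i$ by a general $1$-form. This preserves admissibility and the branch points of each $S_i\to X'$, and it makes the $S_i$ pairwise disjoint over all these branch points.
\end{proof}

\section{Local description at the nodes}

This section shows that, for general spectral data, the sheaf attached to every oper is glued as tightly as possible at each node.

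\subsection{Nested sheaves}
Let $b$ be admissible and $V$ a torsion-free sheaf on $S$ of rank $n_i$ on $S_i$. Write $V_i$ for $V|_{S_i}$ modulo torsion. At a node $z\in S_i\cap S_j$, the completed stalk of $V$ has the form
\begin{equation}\label{local}
\widehat\cO_S^{\,a}\oplus\widehat\cO_{S_i}^{\,n_i-a}\oplus\widehat\cO_{S_j}^{\,n_j-a}
\end{equation}
for a unique integer $a=a_z$. Thus there is an exact sequence
\begin{equation}\label{glue}
0\to V\to\bigoplus_iV_i\to\bigoplus_zG_z\to0,
\end{equation}
where $G_z$ is a common quotient of $V_i|_z$ and $V_j|_z$ of dimension $a_z$. We call $V$ {\bf nested} if $a_z=\min\{n_i,n_j\}$ at every node.

\begin{thm}\label{nested}
For general $b\in B_\tau(k)$, every point of $\Op_{\tau,b}$ corresponds to a nested sheaf.
\end{thm}

\subsection{Two estimates for Wronskians}
Let $K$ be a finite extension of $k((\hbar))$, with valuation ring $R$ and uniformizer $t$. Put $A:=R[[x]]$, and denote reduction modulo $t$ by a bar.

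\begin{lemma}\label{wr}
\begin{itemize}
\item[(i)] Let $h_1,\dots,h_r\in k[[x]]$ be linearly independent over $k((x^p))$. Then $\Wr(h_1,\dots,h_r)\ne0$, and for $0\le a\le r$,
\[
\ord\Wr(h_1,\dots,h_r)\ge\ord\Wr(h_1,\dots,h_a)-a(r-a).
\]
\item[(ii)] For $\nu$ in a finite ordered set, let $\alpha_\nu,f_{\nu,1},\dots,f_{\nu,r_\nu}\in A$. Put
\[
\Delta:=\hbar^{\sum_{\nu<\nu'}r_\nu r_{\nu'}}\det\big((\partial+\alpha_\nu/\hbar)^jf_{\nu,l}\big)_{0\le j<\sum r_\nu,\ (\nu,l)}.
\]
Then $\Delta\in A$, and
\[
\bar\Delta=\prod_{\nu<\nu'}(\bar\alpha_{\nu'}-\bar\alpha_\nu)^{r_\nu r_{\nu'}}\prod_\nu\Wr(\bar f_{\nu,1},\dots,\bar f_{\nu,r_\nu}).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) The $k((x^p))$-span of $h_1,\dots,h_a$ has a basis whose orders $e_1,\dots,e_a$ are distinct modulo $p$. Passing to this basis multiplies both Wronskians by the same element of $k((x^p))^\times$. By Vandermonde's formula, the Wronskian of this basis has order $\sum_le_l-\binom a2$. Taking $a=r$ gives the nonvanishing.

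Now expand the larger Wronskian along its first $a$ columns. The minor formed from the derivatives of orders $j_1<\dots<j_a\le r-1$ has order at least
\[
\sum_le_l-\sum_lj_l\ \ge\ \sum_le_l-\tbinom a2-a(r-a).
\]
The complementary minors lie in $k[[x]]$, so the inequality follows.

(ii) Put $\lambda=1/\hbar$ and $\rho=\sum_\nu r_\nu$. We have
\[
(\partial+\lambda\alpha)^jf=\sum_i\tbinom ji\beta_{j-i}(\alpha)\,\partial^if,
\]
where $\beta_j(\alpha)=(\partial+\lambda\alpha)^j(1)$ equals $\alpha^j\lambda^j$ plus terms of lower degree in $\lambda$. By the Cauchy--Binet formula, the determinant is a sum, over sets $E_\nu\subset\mathbb Z_{\ge0}$ of size $r_\nu$, of the terms
\[
\det\Big(\tbinom ji\beta_{j-i}(\alpha_\nu)\Big)_{j,\ (\nu,\,i\in E_\nu)}\cdot\prod_\nu\det(\partial^if_{\nu,l})_{i\in E_\nu,\,l}.
\]
Such a term has degree at most $\binom\rho2-\sum_\nu\sum_{i\in E_\nu}i$ in $\lambda$. This bound is at most $\sum_{\nu<\nu'}r_\nu r_{\nu'}$, with equality only if $E_\nu=\{0,\dots,r_\nu-1\}$ for all $\nu$. In that case, the top coefficient of the first factor is the confluent Vandermonde determinant $\prod_{\nu<\nu'}(\alpha_{\nu'}-\alpha_\nu)^{r_\nu r_{\nu'}}$.
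\end{proof}

\subsection{Proof of Theorem \ref{nested}}
{\it Step 1: Reduction to large spectral data.}
By \eqref{local}, $V$ fails to be nested exactly when the fibre of $\cH\otimes V$ at some node $z\in S_i\cap S_j$ has dimension greater than $p\max\{n_i,n_j\}$. This is a closed condition on $\Op_\tau$ over the admissible locus. By Proposition~\ref{fin}, it suffices to find one admissible geometric point $b$ over which all points are nested.

Take $b_0=(P_i)$ as in Lemma~\ref{gen}, with curves $S_i$, and let
\[
b:=\big(\hbar^{-pm_i}P_i(\hbar^py)\big)_i\in B_\tau\big(k((\hbar))\big).
\]
Its spectral curves are those of $b_0$, dilated by $\hbar^{-p}$. Let $\cE=\cH\otimes V$ be a point of $\Op_{\tau,b}$ over a finite extension $K$ of $k((\hbar))$, which we enlarge when necessary.

\medskip
{\it Step 2: A connection of rank one for each branch.}
Let $\widetilde S_i\to X$ be the cover whose Frobenius twist is $S_i\to X'$, and let $\omega_i$ be the tautological $1$-form on $S_i$. For a regular $1$-form $\alpha$ on $\widetilde S_i$, the connection $d+\alpha$ has $p$-curvature $\alpha^{(1)}-C(\alpha)$. Here $\alpha^{(1)}$ is the Frobenius twist and $C$ is the linear Cartier operator. In terms of the coordinates $u_j$ of $\alpha$, the condition that $d+\alpha/\hbar$ have $p$-curvature $\hbar^{-p}\omega_i$ therefore reads
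\[
u_j^p-\hbar^{p-1}\sum_lc_{jl}u_l=c_j\qquad(1\le j\le g_i),
\]
with $c_{jl},c_j\in k$. These equations define a nonzero finite free $k[[\hbar]]$-algebra. So we may assume that they have a solution $\alpha_i$ over $R$.

Fix a point $x_0\in X(k)$ such that $F(x_0)$ lies under a node, and a local coordinate $x$ at $x_0$. Let $\nu$ run over the branches of $S$ above $F(x_0)$; they are all unramified. Put $r_\nu:=n_i$ if $\nu$ belongs to $S_i$, and expand $\alpha_i$ along $\nu$ as $\alpha_\nu\,dx$ with $\alpha_\nu\in A$. The branch $\nu$ of $b_0$ has equation $y=\bar\alpha_\nu^p$. Hence $\ord(\bar\alpha_\nu-\bar\alpha_{\nu'})$ is $1$ if $\nu$ and $\nu'$ form a node, and is $0$ for all other pairs $\nu\neq\nu'$. Each branch belongs to at most one node.

From now on we work over the principal ideal domains $A_K:=A[1/t]$ and $A'_K:=A'[1/t]$, where $A':=R[[x^p]]$. The $\cD$-module $\cL_\nu:=(A_K,\partial+\alpha_\nu/\hbar)$ is supported on the branch $\nu$ of $b$. Under the equivalence of \S\ref{morita}, it corresponds to a free module of rank one on that branch.

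\medskip
{\it Step 3: The Wronskian of all solutions.}
Let $e$ be a local generator of $L$. Then $e,\partial e,\dots,\partial^{n-1}e$ is a basis of $\cE$. Evaluation at $e$ identifies
\[
V_\nu^\vee=\mathrm{Hom}_{\cD}(\cE,\cL_\nu)
\]
with the kernel of a differential operator on $A_K$. Let $M_\nu$ be the intersection of this kernel with $A$. The quotient $A/M_\nu$ is torsion-free over the two-dimensional regular local ring $A'$. So $M_\nu$ is reflexive, hence free, of rank $r_\nu$. Choose a basis $f_{\nu,1},\dots,f_{\nu,r_\nu}$. Since $M_\nu\cap tA=tM_\nu$, the reductions $\bar f_{\nu,l}$ are linearly independent over $k((x^p))$. Put
\[
\epsilon_\nu:=\ord\Wr(\bar f_{\nu,1},\dots,\bar f_{\nu,r_\nu})<\infty.
\]

These bases define a map $\cE\to\bigoplus_\nu\cL_\nu^{r_\nu}$, which corresponds to the injection in \eqref{glue}. Its cokernel is supported at $x=0$ and has $K$-dimension $p\sum_za_z$, where $z$ runs over the nodes above $F(x_0)$. Its matrix is the one in Lemma~\ref{wr}(ii). So $\Delta$ is $x^{p\sum a_z}$ times a unit of $A_K$. Every unit of $A_K$ is a power of $t$ times a unit of $A$, and $\bar\Delta\ne0$. Thus $\ord\bar\Delta=p\sum_za_z$, that is,
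\begin{equation}\label{total}
p\sum_za_z=\sum_{z=\{\nu,\nu'\}}r_\nu r_{\nu'}+\sum_\nu\epsilon_\nu.
\end{equation}

\medskip
{\it Step 4: The Wronskian of the solutions glued at a node.}
Let $z=\{\nu,\nu'\}$ be a node, and put $a=a_z$. Then $G_z^\vee$ is an $a$-dimensional subspace of $V_\nu^\vee|_z=(M_\nu/x^pM_\nu)\otimes_RK$. It meets the lattice $M_\nu/x^pM_\nu$ in a direct summand. After a change of basis by a matrix in $\mathrm{GL}_{r_\nu}(R)$, we may assume that it is spanned by the images of $f_{\nu,1},\dots,f_{\nu,a}$. Do the same for $\nu'$.

These $2a$ solutions define a map $\phi:\cE\to\cL_\nu^a\oplus\cL_{\nu'}^a$. The corresponding map $V|_z\to K^{2a}$ factors through $G_z$, so it has rank at most $a$. Hence $\mathrm{coker}\,\phi$ has a quotient of dimension at least $pa$ supported at $x=0$. All maximal minors of $\phi$ are therefore divisible by $x^{pa}$. Apply Lemma~\ref{wr}(ii) to the minor formed from $e,\dots,\partial^{2a-1}e$. Since $A\cap x^{pa}A_K=x^{pa}A$, we obtain
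\[
pa\le a^2+\ord\Wr(\bar f_{\nu,1},\dots,\bar f_{\nu,a})+\ord\Wr(\bar f_{\nu',1},\dots,\bar f_{\nu',a}).
\]
By Lemma~\ref{wr}(i), the right-hand side is at most $a^2+\epsilon_\nu+a(r_\nu-a)+\epsilon_{\nu'}+a(r_{\nu'}-a)$. Rearranging gives
\[
r_\nu r_{\nu'}+\epsilon_\nu+\epsilon_{\nu'}\ \ge\ pa+(r_\nu-a)(r_{\nu'}-a).
\]
Sum over the nodes above $F(x_0)$ and compare with \eqref{total}. We get
\[
\sum_{z=\{\nu,\nu'\}}(r_\nu-a_z)(r_{\nu'}-a_z)\le0.
\]
Each factor is nonnegative, so $a_z=\min\{r_\nu,r_{\nu'}\}$ for every $z$. \qed

\section{The Vafa--Intriligator formula and the degree}

We now compute the length of $\Op_{\tau,b}$. Throughout this section, $b$ is admissible and all points of $\Op_{\tau,b}$ are nested. If some $n_i$ exceeds $p$, then both this length and $N_{\mu(\tau)}$ are zero. So we assume that $n_1\le\dots\le n_s\le p$.

\subsection{The formula on a smooth curve}
For an $r$-set $I$ and an $r'$-set $J$ with $r\le r'$, put
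\[
e(I):=\prod_{a\in I}a,\qquad\Pi(I,J):=\prod_{a\in I}\prod_{c\in J^c}(a-c).
\]

\begin{thm}[Marian--Oprea]\label{VI}
Let $C$ be a smooth complex projective curve of genus $\gamma\ge1$, and let $1\le r<p$. The Quot-scheme $Q_d$ of subsheaves $U\subseteq\cO_C^{\,p}$ of rank $r$ and degree $-d$ has a perfect obstruction theory of virtual dimension $pd-r(p-r)(\gamma-1)$. For every symmetric polynomial $\Phi$ in the Chern roots of the fibre of $U^\vee$ at a point of $C$,
\[
\sum_d\int_{[Q_d]^{\mathrm{vir}}}\Phi=\sum_{I}\Phi(I)\,\Pi(I,I)^{\gamma-1},
\]
where $I$ runs over the $r$-sets.
\end{thm}

This is \cite[Theorems~1 and~3]{MO}, where the sum is taken over sets of $p$-th roots of unity. For $\Phi$ of degree equal to the virtual dimension of $Q_d$, the summand is homogeneous of degree $pd$ in the roots. So rescaling them to $\Lambda_r$ absorbs the sign $(-1)^{d(r-1)}$ appearing there. For homogeneous $\Phi$ of any other degree, the sum vanishes by rotational symmetry.

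\subsection{Separating the components}
Let $\bd=(d_1,\dots,d_s)$ run over the tuples of integers with
\[
\sum_id_i=\sum_in_i(g_i-1)+\sum_{i<j}\delta_{ij}n_i.
\]
Let $Y_\bd$ be the projective scheme of tuples of subsheaves $U_i\subseteq W_i^\vee$, of rank $n_i$ and degree $-d_i$, such that
\begin{equation}\label{rank}
\mathrm{rank}\big(U_i|_z\oplus U_j|_z\to W^\vee|_z\big)\le n_j\qquad(z\in S_i\cap S_j,\ i<j).
\end{equation}
The scheme structure is defined by minors. Where the $U_i$ are subbundles, \eqref{rank} says that the map $U_i|_z\to W^\vee|_z/U_j|_z$ vanishes, which amounts to $n_i(p-n_j)$ equations. By \eqref{num} and Proposition~\ref{quot},
\[
\sum_in_i^2(g_i-1)+\sum_{i<j}\delta_{ij}n_in_j=n^2(g-1)=\sum_in_iw_i.
\]
Hence our condition on $\bd$ is equivalent to
\begin{equation}\label{vdim}
\sum_i\big(pd_i-n_iw_i-n_i(p-n_i)(g_i-1)\big)=\sum_{i<j}\delta_{ij}\,n_i(p-n_j).
\end{equation}

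\begin{prop}\label{sep}
At every point of $Y_\bd$ the $U_i$ are subbundles, and $\coprod_\bd Y_\bd\cong\Op_{\tau,b}$.
\end{prop}
\begin{proof}
Given a $k$-point of $Y_\bd$, let $V$ be the image of $W\to\bigoplus_iU_i^\vee$. The cokernel has finite length, and by \eqref{rank} its length at each $z\in S_i\cap S_j$ $(i<j)$ is at least $n_i$. So
\[
\chi(V)\le\sum_i\big(d_i-n_i(g_i-1)\big)-\sum_{i<j}\delta_{ij}n_i=0.
\]
By Proposition~\ref{quot}, equality holds and $V$ is a point of $\Op_{\tau,b}$. It is nested, so it has colength $\sum_{i<j}\delta_{ij}n_i$ both in $\bigoplus_iV_i$ and in $\bigoplus_iU_i^\vee$. Therefore $U_i^\vee=V_i$. This proves the first assertion and shows that $Y_\bd$ is finite.

It remains to compare points with values in a local Artinian $k$-algebra. Given such a point of $Y_\bd$, take the kernel of the surjection
\[
\bigoplus_iU_i^\vee\longrightarrow\bigoplus_{i<j}\ \bigoplus_{z\in S_i\cap S_j}U_i^\vee|_z
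\]
which sends $(u_i)$ to the differences $u_i-u_j$, restricted to $U_i|_z\subseteq U_j|_z$. This kernel is flat, and it is a quotient of $W$ by Nakayama's lemma.

Conversely, a nested module over $O=k[[u,v]]/(uv)$ has the form $M=O^a\oplus(O/u)^c$. The periodic resolution of $O/u$ gives $\mathrm{Ext}^1_O(M,M)=0$. So every infinitesimal deformation of a nested sheaf is locally trivial. Its restriction to $S_i$, modulo sections supported at the nodes, is thus a vector bundle quotient of $W_i$. The duals of these bundles satisfy \eqref{rank}. The two constructions are mutually inverse.
\end{proof}

\subsection{Computation of the length}

\begin{prop}\label{len}
The length of $\Op_{\tau,b}$ is
\begin{equation}\label{sum}
\sum_{(I_1,\dots,I_s)}\ \prod_ie(I_i)^{w_i}\,\Pi(I_i,I_i)^{g_i-1}\prod_{i<j}\Pi(I_i,I_j)^{\delta_{ij}},
\end{equation}
where $I_i$ runs over the $n_i$-sets.
\end{prop}
\begin{proof}
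If $n_i=p$, then $U_i=W_i^\vee$ and the nodes on $S_i$ impose no condition. Also $I_i=\Lambda_p$, and all factors of \eqref{sum} involving $I_i$ equal $1$. We discard such components and assume that all $n_i<p$.

\medskip
{\it Step 1: Lifting to characteristic zero.}
Let $\mathbb W$ be the ring of Witt vectors of $k$. The curves $S_i$, their points at the nodes, the bundles $W_i$, and the identifications $W_i|_z\cong W_j|_z$ all lift to $\mathbb W$. The definition of $Y_\bd$ then gives a projective $\mathbb W$-scheme. It is finite, since its special fibre is finite.

Deformations of $U_i\subseteq W_i^\vee$ have tangent space $H^0$ and obstruction space $H^1$ of $\mathcal Hom(U_i,W_i^\vee/U_i)$ (cf.~\cite[\S2.2]{HL}). The Euler characteristic of this sheaf is the $i$-th term on the left of \eqref{vdim}. By Proposition~\ref{sep}, the right-hand side of \eqref{vdim} is the number of equations imposed by \eqref{rank}. So each complete local ring of the lifted scheme has the form
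\[
\mathbb W[[t_1,\dots,t_N]]/(h_1,\dots,h_N).
\]
It is Artinian modulo $p$, so $h_1,\dots,h_N,p$ is a regular sequence. Hence the lifted scheme is flat over $\mathbb W$, and its two fibres have the same length.

The data on the generic fibre are defined over a finitely generated field. We may therefore work over $\mathbb C$, where $Y_\bd$ is still finite and the $U_i$ are still subbundles at all its points.

\medskip
{\it Step 2: The length as an intersection number.}
Twist each $W_i$ by a sufficiently positive line bundle, trivialized at the nodes, and twist $U_i$ accordingly. This preserves \eqref{vdim} and the schemes $Y_\bd$, up to a shift of $\bd$. It changes $w_i$ by a multiple of $p$, which does not affect \eqref{sum} because $e(I)^p=1$. We may now embed $W_i^\vee\subseteq\cO^{\,p}$ with quotient $T_i$ of length $w_i$, supported away from the nodes.

Let $\mathbf Q$ be the product of the Quot-schemes of subsheaves $U_i\subseteq\cO^{\,p}$ of rank $n_i$ and degree $-d_i$. Inside $\mathbf Q$, the scheme $Y_\bd$ is defined by \eqref{rank} and by the vanishing of the maps $U_i\to T_i$. Each of these maps is a section of a vector bundle of rank $n_iw_i$, filtered by fibres of $U_i^\vee$. If $x_i$ denotes the set of Chern roots of such a fibre, the top Chern class of this bundle is $e(x_i)^{w_i}$. By the Thom--Porteous formula \cite[Theorem~14.4]{Ful}, the class attached to each condition \eqref{rank} is
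\[
\Theta_{ij}:=\det(c_{p-n_j+v-u})_{1\le u,v\le n_i},\qquad\text{where}\quad\sum_lc_lt^l=\prod_{a\in x_i\sqcup x_j}(1-at)^{-1}.
\]

Apply the localized versions of these classes \cite[\S\S14.1, 14.4]{Ful} to $[\mathbf Q]^{\mathrm{vir}}$. The result is a $0$-cycle on the finite scheme $Y_\bd$, and it may be computed on any open neighbourhood of $Y_\bd$. By \eqref{vdim}, the number of local equations of $Y_\bd$ in $\mathbf Q$ equals the virtual dimension of $\mathbf Q$. So near $Y_\bd$, the scheme $\mathbf Q$ has its virtual dimension. There it is a local complete intersection, and $[\mathbf Q]^{\mathrm{vir}}=[\mathbf Q]$. The equations form a regular sequence, so the $0$-cycle is $[Y_\bd]$. Thus
\[
\mathrm{length}\,Y_\bd=\int_{[\mathbf Q]^{\mathrm{vir}}}\prod_ie(x_i)^{w_i}\prod_{i<j}\Theta_{ij}^{\delta_{ij}}.
\]

\medskip
{\it Step 3: Evaluation.}
The integral vanishes for tuples $\bd$ which do not satisfy \eqref{vdim}. So we may sum over all tuples and apply Theorem~\ref{VI} to each factor of $\mathbf Q$. It remains to show that $\Theta_{ij}(I,J)=\Pi(I,J)$ for an $n_i$-set $I$ and an $n_j$-set $J$. Only the $c_l$ with $l\le p-n_j+n_i-1<p$ occur in $\Theta_{ij}$. Since $\prod_{a\in\Lambda_{n_j}}(1-at)\equiv1\pmod{t^p}$, we have
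\[
\sum_lc_lt^l\equiv\frac{\prod_{c\in J^c}(1-ct)}{\prod_{a\in I}(1-at)}\pmod{t^p}.
\]
Here $|I|=n_i$ and $|J^c|=p-n_j$. So $\Theta_{ij}(I,J)$ is the standard determinantal expression for the resultant $\prod_{a\in I,\,c\in J^c}(a-c)$ (cf.~\cite[Example~14.4.12]{Ful}).
\end{proof}

\begin{thm}\label{deg}
If $b$ is admissible and all points of $\Op_{\tau,b}$ are nested, then $\Op_{\tau,b}$ has length $N_{\mu(\tau)}$. In particular, $\Op_\tau\to B_\tau$ has generic degree $N_{\mu(\tau)}$.
\end{thm}
\begin{proof}
For complex numbers of absolute value $1$ we have $(a-c)^2=-ac\,|a-c|^2$. Moreover,
\[
e(I)^p=1,\qquad\prod_{c\in J^c}(-c)=e(J)^{-1},\qquad\Pi(I,I)=\frac{\prod_{a\in I}pa^{p-1}}{\prod_{a\ne a'\in I}(a-a')}.
\]
It follows that
\[
\Pi(I,J)^2=e(I)^{-|J|}e(J)^{-|I|}\langle I,J\rangle^2,\qquad\Pi(I,I)=e(I)^{-|I|}\langle I,I\rangle.
\]
Substitute these into \eqref{sum}, using \eqref{num} and $w_i=nm_i(g-1)$. The exponent of $e(I_i)$ is $m_i(g-1)(n-\sum_jm_jn_j)=0$. So the length is
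\[
\sum_{(I_1,\dots,I_s)}\ \prod_{i,j=1}^s\langle I_i,I_j\rangle^{m_im_j(g-1)}.
\]
This equals $N_{\mu(\tau)}$, because a term of \eqref{main} vanishes unless equal parts carry equal sets. The last assertion follows from Theorem~\ref{nested}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Combine Proposition~\ref{fin} and Theorem~\ref{deg}. If all parts of $\mu$ are equal, then $s=1$ and an admissible spectral curve has no nodes. So Theorem~\ref{deg} applies to every admissible $b$.
\end{proof}

\section{Opers with arbitrary spectral data}

To prove Theorem~\ref{B}, we filter an oper according to its invariant factors and deform the graded pieces independently. Filtrations of this kind are familiar from the study of the global nilpotent cone (cf.~\cite{Boz}). When a graded piece lives on a singular curve, we need the following theorem, which is not used elsewhere.

\begin{thm}[Rego \cite{Reg}]\label{rego}
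Let $C$ be an integral projective curve lying on a smooth surface over an algebraically closed field. Then every torsion-free coherent sheaf on $C$ is a flat limit of vector bundles on $C$.
\end{thm}

\begin{prop}\label{dom}
Let $\cE$ be an oper of type $\mu$ with spectral datum $b$. Then $(\cE,b)$ lies on an irreducible component of $\Op_\mu$ which dominates $B_\mu$.
\end{prop}
\begin{proof}
{\it Step 1: The filtration.}
Factor each $P_j$ into monic irreducible polynomials over $k(X')$. List all the factors, with repetitions, as $Q_1,\dots,Q_s$. Put $n_c:=j$ if $Q_c$ comes from $P_j$, and order the list so that $n_1\ge\dots\ge n_s$. Put $q_c:=\deg Q_c$ and $\rho_c:=q_cn_c$. We obtain a shape $\tau=((q_c,n_c))_c$ with $\mu(\tau)=\mu$, and a point $b'=(Q_c)_c\in B_\tau$. Multiplication of polynomials defines a map $B_\tau\to B_\mu$ which sends $b'$ to $b$, and
\begin{equation}\label{bc}
\Op_\tau=\Op_\mu\times_{B_\mu}B_\tau.
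\end{equation}

Let $\cE^c\subseteq\cE$ be the subbundle whose generic fibre is the image of $(Q_1\cdots Q_c)(\psi)$. It is stable under the connection. Each invariant factor $f_j=\prod_{n_c\ge j}Q_c$ is an initial segment of the product $Q_1\cdots Q_s$, and exactly $n_c$ of these segments reach the index $c$. So $\cG_c:=\cE^{c-1}/\cE^c$ has rank $\rho_c$ and is killed by $Q_c(\psi)$. This is the only filtration by subbundles with these two properties. Indeed, the $c$-th step of any such filtration contains $\cE^c$ and has the same rank.

\medskip
{\it Step 2: A lower bound for the dimension.}
Let $\mathcal M_c$ be the stack of pairs $(Q,\cG)$, where $Q\in\cA_{q_c}$ has an integral spectral curve and $\cG$ is a rank $\rho_c$ bundle with connection killed by $Q(\psi)$. By \S\ref{morita}, $\cG$ corresponds to a torsion-free sheaf $V$ of rank $n_c$ on $S_Q$. Where $V$ is locally free, the obstructions lie in $H^2(S_Q,\mathcal End\,V)=0$. There $\mathcal M_c$ is smooth over $\cA_{q_c}$, of relative dimension $-\chi(\mathcal End\,V)=\rho_c^2(g-1)$. This locus is dense by Theorem~\ref{rego}. So $\mathcal M_c$ has dimension $\dim\cA_{q_c}+\rho_c^2(g-1)$ at every point.

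Let $\mathcal Y$ be the stack classifying the following data: a point $(Q'_c,\cG'_c)_c$ of $\prod_c\mathcal M_c$; a filtered bundle with connection $\cE'$ whose graded pieces are the $\cG'_c$; and an $\mathcal O_X$-linear map $L\to\cE'$. We bound its dimension by adding these data one at a time.

Extensions between bundles with connection of ranks $\rho$ and $\rho'$ are governed by the de Rham cohomology of their $\mathcal Hom$ bundle. Locally on the base, this is computed by a complex of vector bundles $K^0\to K^1\to K^2$ of Euler characteristic $-2\rho\rho'(g-1)$. The stack of extensions is the quotient by $K^0$ of the zero scheme of $K^1\to K^2$. So forming extensions raises the local dimension by at least $2\rho\rho'(g-1)$. In the same way, the maps $L\to\cE'$ form the kernel of a two-term complex. Adding such a map changes the local dimension by at least $\chi(L^{-1}\otimes\cE')$, which is $-n^2(g-1)$ when $\deg\cE'=0$. At the point $\xi\in\mathcal Y$ given by $\cE$, we obtain
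\[
\dim_\xi\mathcal Y\ \ge\ \dim B_\tau+(g-1)\Big(\sum_c\rho_c^2+2\sum_{c<c'}\rho_c\rho_{c'}-n^2\Big)=\dim B_\tau.
\]

\medskip
{\it Step 3: Dominance.}
Near $\xi$, the induced map $\cD^{<n}\otimes L\to\cE'$ is an isomorphism. There the objects of $\mathcal Y$ have no nontrivial automorphisms, and $\mathcal Y_{\mathrm{red}}$ maps to $\Op_\tau$; the second equation of \eqref{eqs} holds by Lemma~\ref{inv}, since each $Q'_c$ is irreducible. The fibre $\Op_{\tau,b'}$ is finite, and the filtration on $\cE$ is unique. So $\xi$ is isolated in its fibre over $B_\tau$. By Step~2, some component of $\mathcal Y$ through $\xi$ dominates $B_\tau$.

Let $\eta\in B_\mu$ be the image of the generic point of $B_\tau$. We have shown that $(\cE,b)$ is a specialization of a point of $\Op_\mu$ over $\eta$. By \eqref{bc} and Theorem~\ref{deg}, the fibre of $\Op_\mu$ over $\eta$ has length $N_\mu$, which is also the generic degree. Since $B_\mu$ is integral, $\Op_\mu$ is flat over a neighbourhood of $\eta$. So every point over $\eta$ lies on a dominating component.
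\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
At a point of a dominating component, the complete local ring of $\Op_\mu$ has dimension $\dim B_\mu$. It is finite over $\widehat\cO_{B_\mu,b}$, so its generic rank is positive. Thus Proposition~\ref{dom} gives the first assertion, and (i) follows from Theorem~\ref{A}.

If $\mu_1>p$, then $N_\mu=0$, so there is no oper of type $\mu$. Suppose that $\mu_1\le p$. All terms of \eqref{main} are nonnegative. We get a positive term by choosing the $I_i$ so that the sets of odd size form a chain and the sets of even size form a chain. So $N_\mu>0$.

A general point of a dominating component of $\Op_\mu$ is an oper of type $\mu$. By Proposition~\ref{dom}, the closure in (ii) is therefore the closure of the image of these components in $\Op_n$. The map $\Op_\mu\to\Op_n$ has finite fibres, since a polynomial has only finitely many monic factorizations. So this closure has pure dimension $\dim B_\mu$.
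\end{proof}

\section{Fixed determinant and explicit computations}

We finish by fixing the determinant and evaluating the formula in some cases.

\begin{proof}[Proof of Corollary \ref{C}]
Let $\Op_n^0\subseteq\Op_n$ be the locus of opers with trivial determinant connection. Since $p\nmid n$, tensoring with $(\cO_X,d+\alpha)$ gives an isomorphism
\[
\Op_n^0\times H^0(X,\Omega_X)\cong\Op_n.
\]
This operation adds to $\psi$ the scalar $p$-curvature $\psi_\alpha$ of $d+\alpha$. By the case $n=1$ of Theorem~\ref{A}, all fibres of $\alpha\mapsto\psi_\alpha$ have length $p^g$. In particular, translating $b$ by a $1$-form does not change the length of $\Op_{\mu,b}$. So this length is $N_\mu$ for general $b\in B_\mu^0$.

On $\Op_n^0$ the $p$-curvature has trace zero. Hence, for $b\in B^0_\mu$,
\[
\Op_{\mu,b}\cong\Op^0_{\mu,b}\times\{\alpha\mid\psi_\alpha=0\}.
\]
This proves the first assertion.

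For $\mu=(n)$, the base $B^0_\mu$ is a point. If $n<p$, then $\Op^0_\mu$ is the scheme of dormant $\mathfrak{sl}_n$-opers (cf.~\cite[Chap.~4]{Wak2}). We have $\langle I,I\rangle=p^n/\prod_{a\ne a'\in I}|a-a'|$. For roots of unity $\zeta_1,\dots,\zeta_n$ we also have
\[
\prod_{i\ne j}(\zeta_i-\zeta_j)=\Big(\prod_i\zeta_i\Big)^{n-1}\prod_{i\ne j}|\zeta_i-\zeta_j|.
\]
After rotating $\Lambda_n$ onto the $p$-th roots of unity, these identities turn $p^{-g}N_{(n)}$ into \eqref{joshi}.
\end{proof}

\begin{rema}
If $\mu$ has $m$ parts, all equal to $r$, then
\[
N_\mu=\sum_{I}\Big(\frac{p^r}{\prod_{a\ne a'\in I}|a-a'|}\Big)^{m^2(g-1)},
\]
where $I$ runs over the $r$-sets. This is the length of the scheme of dormant opers of rank $r$ on a curve of genus $m^2(g-1)+1$, the genus of the spectral curve. For $r=1$ it equals $p^{n^2(g-1)+1}$, the degree of the Hitchin--Mochizuki morphism.
\end{rema}

\begin{rema}
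The first partition with unequal parts is $(2,1)$. For it, \eqref{main} reads
\[
N_{(2,1)}=p^{3g-2}\sum_{0\le a<c<p}\Big(4\sin\frac{(2a+1)\pi}{2p}\,\sin\frac{(2c+1)\pi}{2p}\,\sin\frac{(c-a)\pi}{p}\Big)^{2-2g}.
\]
Let $g=2$, and put $u_a=(2a+1)\pi/2p$ and $v_l=l\pi/p$ for $0<l<p$. The identities
\[
\sum_{a=0}^{p-1}\frac1{\sin^2u_a\,\sin^2(u_a+v_l)}=\frac{2p^2}{\sin^2v_l},\qquad
\sum_{l=1}^{p-1}\frac1{\sin^4v_l}=\frac{(p^2-1)(p^2+11)}{45}
\]
give $N_{(2,1)}=p^6(p^2-1)(p^2+11)/720$. So for $p>3$, the three strata of $\mathfrak{sl}_3$-opers on a curve of genus $2$ have the following degrees. The last value was computed in \cite[Chap.~9]{Wak2}.
\begin{align*}
\mu=(1,1,1):&\quad p^8,\\
\mu=(2,1):&\quad\frac{p^4(p^2-1)(p^2+11)}{720},\\
\mu=(3):&\quad\frac{p^8}{181440}+\frac{p^6}{4320}-\frac{11p^4}{8640}+\frac{47p^2}{45360}.
\end{align*}
\end{rema}

\end{document}
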